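# A short proof of Cherednik's Weak Riemann Hypothesis theorem for motivic superpolynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherednik derived his Weak Riemann Hypothesis for unibranch curve singularities from a theorem that determines the extremal monomials of the motivic superpolynomial at $a=0$ and at $a=-t/q$. We prove this theorem from the definitions, by linear algebra over $\mathbb F_q$. At $a=0$ we count the complements of a simple submodule. At $a=-t/q$ we count linear functionals, and this gives the whole polynomial in closed form. A last section, not needed for that proof, determines the extremal monomials for every power of $a$ for plane branches.

## 1. Statement and background

Let $F=\mathbb F_q$ and $O=F[[z]]$, with valuation $v$. Dimensions are over $F$. A *branch* is an $F$-subalgebra $R\subset O$ with $1\le\delta=\dim O/R<\infty$. It is local, with maximal ideal $\mathfrak m=R\cap zO$, and it contains $z^cO$ for some $c\geq 1$.

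Let $\Gamma=v(R\setminus0)$. Write $m$ for its least positive element and $g_1<\dots<g_\delta$ for its gaps. The ring $R$ is Gorenstein if and only if $g_\delta=2\delta-1$ [8]. Plane branches, those of the form $F[[x,y]]\subset O$, are Gorenstein.

An $R$-submodule $M\subset O$ is *standard* if it contains a unit of $O$. It then contains $z^cO$, so there are finitely many standard modules. Put
$$\Delta(M)=v(M\setminus 0),\qquad \deg M=\dim O/M=|\mathbb Z_{\ge0}\setminus\Delta(M)|,\qquad \operatorname{rk}M=\dim M/\mathfrak mM.$$
Let $s(M)$ be the dimension of the socle $\{f\in O:\mathfrak mf\subset M\}/M$ of $O/M$.

A *standard flag* is a chain $M_0\subset\dots\subset M_k$ of standard modules with $\Delta(M_i)=\Delta(M_{i-1})\sqcup\{b_i\}$ and $b_1<\dots<b_k$. The *motivic superpolynomial* of Cherednik and Philipp (see [1, §4.4] and [5]) is
$$H(q,t,a)=\sum_{\text{standard flags}}a^k\,t^{\deg M_k}.$$
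A count is *polynomial in $q$* if a single polynomial gives its value over every finite extension of $F$. Such extensions do not change $\Gamma$.

Finally, put $R_0=O$ and $R_r=R+z^{g_r+1}O$ for $1\le r\le\delta$. Then
$$\deg R_r=r,\qquad R_\delta=R,\qquad R_{r-1}=R_r\oplus Fz^{g_r}.$$

**Theorem 1.** *Let $R$ be any branch.*

*(i) Let $\Delta$ be the value set of a standard module of degree $d$. The number of standard modules with value set $\Delta$ is $q^d$ if $\Delta=\Delta(R_d)$, and is divisible by $q^{d+1}$ otherwise. Hence, if $H(q,t,0)$ is polynomial in $q$, all its monomials $q^it^j$ have $i\ge j$, and the terms with $i=j$ sum to $1+qt+\dots+(qt)^\delta$.*

*(ii) With no polynomiality assumption,*
$$H_\dagger(q,t):=H(q,t,-t/q)=1+\sum_{r=1}^{\delta}(q^r-q^{r-1})\,t^{\,g_r+1-r}.\tag{1}$$
*All monomials $q^it^j$ of $H_\dagger$ have $i+1\ge j$. The terms with $i+1=j$ sum to $-\sum_{r\in E}q^{r-1}t^r$, where*
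$$E=\{r:g_r=2r-1\}=\begin{cases}\{1,\dots,\delta\}&\text{if } m=2,\\ \{1,\delta\}&\text{if } m\ge3\text{ and }R\text{ is Gorenstein},\\ \{1\}&\text{otherwise.}\end{cases}$$

This contains [1, Theorem 5.4], from which [1] deduces the Weak Riemann Hypothesis of [2]. That theorem also splits the extremal terms in (ii) according to the ranks of the modules. We recover the split at the end of §3.

One correction is needed. For $\delta>1$, [1] gives the extremal sum in (ii) as $-t-q^{\delta-1}t^\delta$. Among Gorenstein branches this is right except when $m=2$ and $\delta\geq3$. The formula for $T(2n+1,2)$ in [1, §6.4] confirms this exception.

**Previous work.** The only earlier proof I know is Cherednik's.

- For (i), he studies orbit dimensions for a unipotent group, using the Chevalley–Rosenlicht theorem. He shows that the smallest orbits contain rings, and then deforms the generators of these rings [1, Proposition 5.3].
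- For (ii), he analyses the generators and ranks of modules in particular cells [1, Lemma 5.6].

Oblomkov [6, Theorem 1.3] has since proved that $H$ is polynomial in $q$ for every plane branch. So the hypothesis in (i) holds for plane branches. Our proof does not use his result.

**What is new.** The proofs of (i) and (ii) in §3 use no algebraic groups, generators or syzygies, and no case analysis of cells. Their only inputs are the two counts in §2. These counts are known, and we prove both in full.

We also obtain the closed formula (1) and, in §5, the extremal monomials predicted by [1, Conjecture 5.5]. Cherednik's recent paper [4] announces an upgraded Weak Riemann Hypothesis. I have compared only with its introduction, so these two by-products may overlap with its later sections.

## 2. Two counts

**Lemma 2** ([5]; [1, Theorems 5.1 and 6.3]). *With sums over standard modules,*
$$H=\sum_M t^{\deg M}\prod_{i=0}^{s(M)-1}\Bigl(1+q^i\frac at\Bigr)=\sum_M t^{\deg M}\prod_{i=1}^{\operatorname{rk}M-1}(1+q^ia).$$

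*Proof.* Fix standard modules $M\subset M'$ with $\Delta(M')\setminus\Delta(M)=\{b_1<\dots<b_k\}$. Put $V=M'/M$, and let $V^i$ be the image of $M'\cap z^{b_i}O$ in $V$. The $V^i$ form a decreasing complete flag of submodules.

Standard flags from $M$ to $M'$ correspond to complete flags of submodules $V_1\subset\dots\subset V_k=V$ that are opposite to this one, meaning $V_i\cap V^{i+1}=0$ for $i<k$. If such a flag exists, then $V$ is the sum of the $R$-stable lines $V_i\cap V^i$, so $\mathfrak mV=0$. Conversely, if $\mathfrak mV=0$, all $q^{\binom k2}$ opposite flags of subspaces are flags of submodules. Therefore
$$H=\sum_{\mathfrak mM'\subset M\subset M'}q^{\binom k2}a^kt^{\deg M'},\qquad k=\dim M'/M.$$

For fixed $M$, the space $M'/M$ is any $k$-dimensional subspace of the socle of $O/M$. This gives $\binom{s(M)}k_q$ choices.

For fixed $M'$ of rank $n$, the space $M/\mathfrak mM'$ is any subspace of codimension $k$ in $M'/\mathfrak mM'$ that maps onto $O/zO$. This gives $q^k\binom{n-1}k_q$ choices.

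Both formulas now follow from the $q$-binomial theorem, $\sum_kq^{\binom k2}\binom nk_qX^k=\prod_{i=0}^{n-1}(1+q^iX)$. ∎

The same proof works for standard submodules of $O^e$, with $q^{ek}\binom{n-e}k_q$ as the last count. It then gives [1, Theorems 6.2 and 6.3(i)] in all ranks.

Let $\mathcal L$ be the set of $R$-modules $N$ with $R\subset N\subset O$.

**Lemma 3** ([3, Lemma 3.1]; [1, §4.4]). *If a function $w$ on standard modules is invariant under multiplication by units of $O$, then*
$$\sum_Mw(M)=\sum_{N\in\mathcal L}q^{\deg N}w(N).$$

*Proof.* The finite group $G=(O/z^cO)^\times$ acts on the standard modules. We have $\phi^{-1}M\in\mathcal L$ exactly when $\phi\in M/z^cO$. Units make up the same proportion $1-1/q$ of $M/z^cO$ as of $O/z^cO$. So this happens for a proportion $q^{-\deg M}$ of all $\phi\in G$. Hence exactly this proportion of the orbit of $M$ lies in $\mathcal L$. ∎

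The functions $\Delta$, $\deg$, $\operatorname{rk}$ and $s$ are all invariant under units.

## 3. Proof of Theorem 1

### Part (i)

By Lemma 3, we must show that the number of $N\in\mathcal L$ with $\Delta(N)=\Delta$ is $1$ if $\Delta=\Delta(R_d)$, and is divisible by $q$ otherwise. This is clear for $d=0$.

For $d>0$, the largest integer missing from $\Delta$ is a gap $g_r$ of $\Gamma$. Every such $N$ contains $R_r$ and does not contain $z^{g_r}$. If $\Delta=\Delta(R_r)$, then $N=R_r$ and $r=d$.

Otherwise $N\ne R_r$. Group the modules $N$ according to $N'=N+R_{r-1}$. Modulo $R_r$, each member of a group is an $R$-module complement of the simple module $R_{r-1}/R_r\cong F$ in $N'/R_r$. Conversely, every complement has value set $\Delta(N')\setminus\{g_r\}=\Delta$, so it belongs to the group.

The complements are the graphs of the elements of $\operatorname{Hom}_R(N/R_r,F)$. This vector space is nonzero, because $N/R_r\neq0$. So the size of each group is divisible by $q$.

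It follows that, for $0\le d\le\delta$, the coefficient of $t^d$ in $H(q,t,0)$ is congruent to $q^d$ modulo $q^{d+1}$. Higher powers of $t$ do not occur. The claim about monomials follows from this observation:

$(*)$ *If $f\in\mathbb Q[X]$ and $f(q)\in q^{n}\mathbb Z$ for infinitely many positive integers $q$, then $X^n$ divides $f$.*

Indeed, clear denominators. If the lowest term were $bX^e$ with $e<n$, then every such $q$ would divide $b$. ∎

### Part (ii)

Lemmas 2 and 3 give
$$H_\dagger=\sum_{N\in\mathcal L}t^{\deg N}\cdot q^{\deg N}\prod_{i=0}^{s(N)-1}(1-q^{i-1}).$$
The weight multiplying $t^{\deg N}$ is $1$ if $N=O$, is $q^{\deg N}-q^{\deg N-1}$ if $s(N)=1$, and is $0$ if $s(N)\ge2$. In each case it is the number of linear functionals on $O/N$ that are injective on the socle.

For a linear functional $\lambda:O\to F$ vanishing on $R$, let
$$N_\lambda=\{f\in O:\lambda(Rf)=0\}\in\mathcal L$$
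be the largest submodule contained in $\ker\lambda$. Every nonzero submodule of $O/N$ meets the socle, and every subspace of the socle is a submodule. So $N_\lambda=N$ exactly when $\lambda$ vanishes on $N$ and is injective on the socle of $O/N$. Therefore
$$H_\dagger=\sum_{\lambda\in(O/R)^*}t^{\deg N_\lambda}.$$

Now $\deg N_\lambda$ is the rank of the pairing $R\times O\to F$, $(h,f)\mapsto\lambda(hf)$. There are $q^r-q^{r-1}$ functionals that vanish on $R_r$ but not on $R_{r-1}$. Each of them kills $z^{g_r+1}O$ but not $z^{g_r}$, so the left kernel of its pairing is $R\cap z^{g_r+1}O$. The rank is thus $|\Gamma\cap[0,g_r]|=g_r+1-r$. The zero functional contributes $1$. This proves (1).

It remains to read off the extremal terms. The map $\gamma\mapsto g_r-\gamma$ injects $\Gamma\cap[0,g_r]$ into $\{g_1,\dots,g_r\}$. Hence
$$g_r+1-r\le r,$$
with equality exactly when $r\in E$. By (1), this gives the inequality $i+1\ge j$ and the stated extremal sum.

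Finally we compute $E$. Always $1\in E$, and $\delta\in E$ exactly when $R$ is Gorenstein. If $m=2$, the gaps are $1,3,\dots,2\delta-1$, so every $r$ lies in $E$.

Suppose that $m\ge3$ and that $r\in E$ with $1<r<\delta$. The injection above is then a bijection, so $g_r-g\in\Gamma$ for every gap $g\le g_r$. Taking $g=1$ shows that $m<g_r$. Since $g_{r+1}\le 2r+1$, we have $g_{r+1}=g_r+e$ with $e\in\{1,2\}$. Taking the gap $g=m-e$ gives $g_{r+1}-m\in\Gamma$. Then $g_{r+1}\in\Gamma$, a contradiction. ∎

### The split by rank

The second formula of Lemma 2 and Lemma 3 give
$$H=\sum_kq^{\binom{k+1}2}a^kh_k(qt),\qquad h_k(u)=\sum_{N\in\mathcal L}\binom{\operatorname{rk}N-1}{k}_q u^{\deg N}\equiv\sum_{\substack{N\in\mathcal L\\ \operatorname{rk}N>k}}u^{\deg N}.\tag{2}$$
Here and below, $\equiv$ means congruence modulo $q$. With $u=qt$,
$$qH_\dagger=\sum_k(-u)^kq^{(k-1)(k-2)/2}h_k(u)\equiv-uh_1+u^2h_2 .$$
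So the extremal terms of $H_\dagger$ come only from $-th_1$, which counts modules of rank at least 2, and from $qt^2h_2$, which counts modules of rank at least 3.

The only member of $\mathcal L$ of rank 1 is $R$, so (i) gives $h_1\equiv1+u+\dots+u^{\delta-1}$. By (1), $qH_\dagger\equiv-\sum_{r\in E}u^r$. Hence
$$h_2\equiv\sum_{1\le r\le\delta,\ r\notin E}u^{r-2}.$$
For Gorenstein $R$ with $m\ge3$, the two contributions are therefore $-t(qt)^i$ for $0\le i\le\delta-1$ and $qt^2(qt)^i$ for $0\le i\le\delta-3$. These are the ranges in [1, Theorem 5.4(ii)], where ranks 2 and 3 must be read as lower bounds.

## 4. The zeros

The passage from extremal terms to zeros is Cherednik's argument [1, §5.3]. We include it for completeness. As in [1], part (a) needs superduality, which is Conjecture 4.1(ii) there.

**Corollary 4.** *(a) Suppose that $H(q,t,0)$ is polynomial in $q$ and equals $(qt)^\delta H(1/t,1/q,0)$. Then, for all small real $q>0$, every zero of $t\mapsto H(qt,t,0)$ lies on the circle $|t|=q^{-1/2}$.*

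*(b) Let $R$ be Gorenstein. Then, for all small real $q>0$, exactly $2\delta-2$ of the $2\delta$ zeros of $t\mapsto H_\dagger(qt,t)$ lie on that circle.*

*Proof.* Put $\varepsilon=\sqrt q$ and $t=\zeta/\varepsilon$. Suppose that $f_\varepsilon(\zeta)\in\mathbb R[\varepsilon,\zeta]$ satisfies
$$f_\varepsilon(\zeta)=\zeta^{2\delta}f_\varepsilon(1/\zeta).\tag{3}$$
Its degree in $\zeta$ is then at most $2\delta$. For small $\varepsilon$, there is exactly one zero $\zeta$ of $f_\varepsilon$ near each simple zero of $f_0$ on the unit circle. Since $1/\bar\zeta$ is also such a zero, $|\zeta|=1$.

For (a), take $f_\varepsilon=H(\varepsilon\zeta,\zeta/\varepsilon,0)$. Superduality is (3). By Theorem 1(i), $f_\varepsilon$ is a polynomial and $f_0=1+\zeta^2+\dots+\zeta^{2\delta}$. This has $2\delta$ simple zeros on the unit circle.

For (b), take $f_\varepsilon=\varepsilon H_\dagger(\varepsilon\zeta,\zeta/\varepsilon)$. Let $\rho(n)$ be the number of gaps in $[0,n)$ minus the number of elements of $\Gamma$ there. Then (1) reads
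$$H_\dagger(\varepsilon\zeta,\zeta/\varepsilon)=\sum_{n=0}^{2\delta}\bigl(\mathbf 1_\Gamma(n)-\mathbf 1_\Gamma(n-1)\bigr)\,\varepsilon^{\rho(n)}\zeta^n.$$
Since $\delta\in E$, we have $n\in\Gamma$ exactly when $2\delta-1-n\notin\Gamma$. So both the bracket and $\rho(n)$ are invariant under $n\mapsto2\delta-n$, and (3) holds.

By Theorem 1(ii), $f_\varepsilon$ is a polynomial and $f_0=-\sum_{r\in E}\zeta^{2r-1}$. This has $2\delta-2$ simple zeros on the unit circle and a simple zero at $0$. The remaining two zeros of $f_\varepsilon$ therefore tend to $0$ and $\infty$. ∎

The two exceptional zeros already occur for the trefoil, where $H_\dagger(qt,t)=1-t+qt^2$.

## 5. Supplement: all powers of $a$

Nothing above depends on this section.

**Theorem 5.** *For a plane branch and $0\le k\le m-1$,*
$$h_k(u)\equiv1+u+\dots+u^{n_k},\qquad n_k=\delta-\binom{k+1}2.$$

By (2), $(*)$ and the polynomiality proved in [6], the extremal part of the coefficient of $a^k$ in $H$ is then $q^{\binom{k+1}2}\sum_{i=0}^{n_k}(qt)^i$. This is the formula of [1, Conjecture 5.5], with $n_k$ determined.

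### Setup

Choose the generators $x,y$ of $R$ with $v(x)=m<v(y)$. The case $k=0$ is Theorem 1(i).

Since $\dim N/xN=m$, we have $\operatorname{rk}N\le m$, with equality exactly when $N$ is a module over $R'=R[y/x]$. The rings $R$ and $R'$ have $F[[x]]$-bases $y^j$ and $(y/x)^j$, for $0\le j<m$. Hence $\dim O/R'=n_{m-1}$. The case $k=m-1$ is thus Theorem 1(i) for $R'$, and it is trivial if $R'=O$. From now on, $1\le k\le m-2$.

Let $S$ be the power series ring in $x,y$, with maximal ideal $\mathfrak n$. Pull $v$ back along $S\to R$. For an ideal $J\subset S$ of finite colength, put $\sigma(J)=\dim(J:\mathfrak n)/J$. We use two classical facts.

* **Hilbert–Burch** [7, Theorem 20.15]. We have $\dim J/\mathfrak nJ=\sigma(J)+1$ and $J\subset\mathfrak n^{\sigma(J)}$.
* **Gorenstein duality** [9]. The map $N\mapsto R:N$ is an inclusion-reversing involution on fractional ideals of $R$. It preserves relative lengths, and $R:O=z^{2\delta}O$.

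Duality identifies $\mathcal L$ with the set of ideals $I\subset S$ containing $A=\{f\in S:v(f)\ge2\delta\}$. Under this identification,
$$\dim S/I=\delta-\deg N,\qquad\sigma(I)=\dim N/(\mathfrak mN+R)=\operatorname{rk}N-1.$$
In particular $\sigma(A)=m-1$, so $A\subset\mathfrak n^{m-1}\subset\mathfrak n^{k+1}$.

Let $\ell$ run over the $q+1$ nonzero linear forms in $x,y$ up to scalars. Put
$$o_\ell(J)=\dim S/(J+\ell S)=\dim(J:\ell)/J.$$
Then $o_\ell(\mathfrak nJ)=o_\ell(J)+1$. Call $J$ *$\ell$-full* if $\sigma(J)=o_\ell(J)$. Comparing dimensions shows that this is equivalent to $J:\ell=J:\mathfrak n$, and also to $\mathfrak nJ:\ell=J$. The notion is due to Rees and Watanabe [10].

**Lemma 6.** *Fix $\ell$, integers $j,n\geq0$ and an ideal $K$. The number of $\ell$-full ideals $J\ne\mathfrak n^j$ of colength $n$ with $\sigma(J)=j$ and $J\cap\mathfrak n^{j+1}=K$ is divisible by $q$.*

*Proof.* We use induction on $j$. For $j=0$ there are no such ideals.

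For $j\ge1$, put $L=J:\mathfrak n=J:\ell$. Then $L:\ell=(J:\ell):\mathfrak n=L:\mathfrak n$, so $L$ is $\ell$-full. Also $\mathfrak nL\subset J\subset L$ and $\dim L/J=j$. Hence $\sigma(L)=o_\ell(L)$ is $j$ or $j-1$.

*Case $\sigma(L)=j$.* Then $J/\mathfrak nL$ is a line in $L/\mathfrak nL$ that maps onto the one-dimensional space $(L+\ell S)/(\mathfrak nL+\ell S)$. There are $q^j$ such lines. Each gives an ideal $J'$ with $o_\ell(J')=j=\dim L/J'$, so $L=J':\mathfrak n=J':\ell$. Moreover $J'\cap\mathfrak n^{j+1}=\mathfrak nL$, because $L\subset\mathfrak n^j$ and $J'\not\subset\mathfrak n^{j+1}$. So these ideals come in groups of size $q^j$.

*Case $\sigma(L)=j-1$.* Then $J=\mathfrak nL$. Conversely, for every $\ell$-full $L$ with $\sigma(L)=j-1$, the ideal $\mathfrak nL$ is $\ell$-full, with $\sigma(\mathfrak nL)=j$ and $\mathfrak nL:\mathfrak n=L$. By induction, it suffices to prove that
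$$\mathfrak nL\cap\mathfrak n^{j+1}=\mathfrak n(L\cap\mathfrak n^j).$$
Take coordinates $\ell,w$, and choose $g\in L$ with $g-w^{j-1}\in\ell S$. Then $L=gS+\ell(L:\mathfrak n)$, so
$$\mathfrak nL=\ell L+Fwg+\mathfrak n^2g.$$
Here $\mathfrak n^2g\subset\mathfrak n(L\cap\mathfrak n^j)$, since $g\in L\subset\mathfrak n^{j-1}$. Suppose that $\ell f+\alpha wg\in\mathfrak n^{j+1}$ with $f\in L$ and $\alpha\in F$. Reducing modulo $\ell$ gives $\alpha=0$, and then $f\in\mathfrak n^j$. This proves the equality. ∎

### Proof of Theorem 5

Consider pairs of ideals $A\subset J\subset I$ with $\dim I/J=1$. By the definition of $\sigma$ and by Hilbert–Burch,
$$\sigma(J)-\sigma(I)=1-\dim\frac{I:\mathfrak n}{J:\mathfrak n}=\dim\frac{\mathfrak nI}{\mathfrak nJ}-1.$$
So this difference is $-1$, $0$ or $1$. Call the pair *falling* if it is $-1$, and *rising* if it is $1$.

For fixed $I\ne A$, the possible $J$ form a nonempty projective space, so their number is $\equiv1$. The same holds for the possible $I$ when $J\ne S$ is fixed.

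*Falling pairs.* Fix $I\neq A$, and count the pairs $(J,\ell)$ with $\ell(I:\mathfrak n)\subset J$.

For given $J$, multiplication by $x$ and by $y$ defines two functionals $I:\mathfrak n\to I/J$, with common kernel $J:\mathfrak n$. So there is no such $\ell$ if the pair is falling, and there are $1$ or $q+1$ otherwise.

For given $\ell$, the ideals $J$ form a projective space. It is empty exactly when
$$\ell:(I:\mathfrak n)/(A:\mathfrak n)\to I/A$$
is onto. Hence the number of falling pairs with this $I$ is congruent to the number of $\ell$ for which this map is onto.

The $q$ forms $x+\alpha y$ have valuation $m$, so for them $A:\ell=A:\mathfrak n$ and the map is injective. It is therefore onto for all of them or for none. For $\ell=y$ it is not onto. Indeed, $xf\in I$ for every $f\in I:\mathfrak n$, so all elements of $y(I:\mathfrak n)+A$ have valuation greater than $\min v(I)$. Thus the number of falling pairs with this $I$ is $\equiv0$.

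*Rising pairs.* Fix $J\ne S$, and count the pairs $(I,\ell)$ with $\ell I\subset\mathfrak nJ$.

If $I=J+Ff$, then $\mathfrak nI/\mathfrak nJ$ is spanned by $xf$ and $yf$. So there is no such $\ell$ if the pair is rising, and there are $1$ or $q+1$ otherwise.

For given $\ell$, the ideals $I$ correspond to the lines in the socle of $(\mathfrak nJ:\ell)/J$. This socle is zero exactly when $J$ is $\ell$-full. Hence the number of rising pairs with this $J$ is congruent to the number of $\ell$ for which $J$ is $\ell$-full.

*Conclusion.* Let $Z(n)$ be the number of ideals $I\supset A$ of colength $n$ with $\sigma(I)\ge k$. For $1\le n\le\delta$, sum $\mathbf 1_{\sigma(J)\ge k}-\mathbf 1_{\sigma(I)\ge k}$ over all pairs in which $J$ has colength $n$. Only rising pairs with $\sigma(J)=k$ and falling pairs with $\sigma(I)=k$ contribute. So
$$Z(n)-Z(n-1)\equiv\#\{(J,\ell):J\supset A\text{ is }\ell\text{-full of colength }n,\ \sigma(J)=k\}.$$

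Since $A\subset\mathfrak n^{k+1}$, the condition $J\supset A$ depends only on $J\cap\mathfrak n^{k+1}$. By Lemma 6, only $J=\mathfrak n^k$ contributes modulo $q$. This ideal has colength $\binom{k+1}2$ and is $\ell$-full for all $q+1$ forms.

As $Z(0)=0$, we get $Z(n)\equiv1$ for $\binom{k+1}2\le n\le\delta$, and $Z(n)\equiv0$ for smaller $n$. By (2), $h_k\equiv\sum_nZ(n)u^{\delta-n}$, which proves the theorem. ∎
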